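\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\g}{\gamma}
\numberwithin{equation}{section}

\begin{document}

\title[Euler equations with vacuum and time-dependent damping]{A short proof of global existence for the compressible Euler equations with physical vacuum and time-dependent damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the one-dimensional compressible Euler equations with a physical vacuum boundary and damping coefficient $\mu(1+t)^{-\la}$. We give a short proof of Pan's theorem that small perturbations of the modified Barenblatt flow exist globally and obey uniform space-time weighted estimates. In the time variable $\ln(1+t)$ every error term has an exponentially decaying coefficient, so one energy identity and Gronwall's inequality control all derivatives at once. The identity holds for polynomial Galerkin approximations, and hence also constructs the solution. Neither elliptic estimates nor a local existence theorem is needed. For $0<\la<1$, $\mu>0$ the proof removes the earlier loss in the time weights, and for $\la=1$ it requires only $\mu>1$ instead of $\mu>2$.
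\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the vacuum free boundary problem
\begin{equation}\label{euler}
\left\{
\begin{aligned}
&\rho_t+(\rho u)_x=0 &&\text{in } I(t):=(x_-(t),x_+(t)),\\
&(\rho u)_t+\Big(\rho u^2+\frac{\rho^\g}{\g}\Big)_x=-\frac{\mu}{(1+t)^\la}\rho u &&\text{in } I(t),\\
&\rho>0\ \text{ in } I(t),\qquad \rho=0,\quad \dot x_\pm=u &&\text{at } x_\pm(t),\\
&(\rho,u)=(\rho_0,u_0) &&\text{at } t=0,
\end{aligned}\right.
\end{equation}
for a gas with density $\rho$, velocity $u$, adiabatic exponent $\g>1$ and total mass $M\in(0,\infty)$. The vacuum is physical, meaning that $(\rho_0^{\g-1})_x$ is finite and nonzero at $x_\pm(0)$. Put
\[
\al=\frac1{\g-1},\qquad \beta=\frac{1+\la}{\g+1},\qquad B=\frac{\mu\beta}{2\al}.
\]
If the inertial terms are dropped, \eqref{euler} has the modified Barenblatt solution
\begin{equation}\label{barenblatt}
\bar\rho=(1+t)^{-\beta}\big[A-B(1+t)^{-2\beta}x^2\big]^{\al},\qquad \bar u=\frac{\beta x}{1+t},
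\end{equation}
where $A>0$ is fixed by requiring the mass to be $M$.

The local theory of the physical vacuum is due to Jang--Masmoudi \cite{JM09,JM15} and Coutand--Shkoller \cite{CS11}; see also Ifrim--Tataru \cite{IT}. For constant damping, Liu \cite{Liu} found explicit solutions asymptotic to the Barenblatt flow, and Luo--Zeng \cite{LZ} proved global existence near that flow. Pan \cite{Pan} extended their theorem to $0<\la<1$, $\mu>0$ and to $\la=1$, $\mu>2$. Recently Zeng \cite{Z25} treated dimensions two and three with $0\le\la<1$.

The proof in \cite{Pan} follows the scheme of \cite{LZ}. Time derivatives are estimated by induction on their order with two multipliers, and the basic estimate is derived separately for $\la<1$ and $\la=1$. A second induction recovers the space derivatives from elliptic estimates. Local existence and uniqueness are taken from the literature. We replace this scheme by three observations.
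\begin{enumerate}
\item In the variable $s=\ln(1+t)$ the time weights are built into the derivatives $\p_s^j$. Moreover, the nonlinear terms and the commutators with $\p_s$ all carry a factor $e^{-\omega s}$. They can be left to Gronwall's inequality, so a single multiplier suffices and the energy estimate needs no induction.
\item Since the weight $A-Bx^2$ is quadratic, $\p_x^i$ turns the equation into one of the same form, plus a zeroth order term of good sign. Thus mixed derivatives are estimated by the same identity as time derivatives.
\item Projection onto polynomials is orthogonal for all the weighted inner products in this identity simultaneously. The estimate therefore applies to a system of ordinary differential equations whose solutions converge to the global solution.
\end{enumerate}
Apart from textbook facts, the only result we quote is Hardy's inequality.

Several ingredients come from earlier work. The ansatz, the energy and the form of the pointwise bounds are those of \cite{LZ,Pan}. Raising the weight by one power for each normal derivative is the method of Jang--Masmoudi \cite{JM15}. Zeng \cite{Z21,Z21g,Z25} applied it to mixed derivatives of damped flows, using both hyperbolic and parabolic multipliers. These are the closest arguments to ours, and Lemma \ref{lchain} is a variant of the product estimates in \cite[Section 2]{Z21g}. That expansion makes errors integrable in a rescaled time is the mechanism of Had\v zi\'c--Jang \cite{HJ} and Shkoller--Sideris \cite{SS} for undamped flows. A Galerkin scheme is used in \cite{CS11} for a parabolic regularization. Lemma \ref{lproj} restates the classical fact that derivatives of Gegenbauer polynomials are again orthogonal polynomials \cite{Sz}.

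Two points in the statements of \cite{Pan} need correction: the number of derivatives when $\la=1$, and the convergence rate of the density. They are explained in Remarks \ref{rmain} and \ref{rdensity}.

Below, $a\ls b$ means $a\le Cb$ with $C$ depending only on $\la,\mu,\g,M$ and on the fixed exponents involved, and $a\approx b$ means $a\ls b\ls a$. We write $[a]$ for the integer part of $a$, and $a_+=\max\{a,0\}$.

\section{Reformulation of the problem and main results}

Throughout we assume
\begin{equation}\label{range}
0<\la<1,\ \mu>0\qquad\text{or}\qquad \la=1,\ \mu>1.
\end{equation}

\subsection{Lagrangian variables}
Let
\[
L=\sqrt{A/B},\qquad \cI=(-L,L),\qquad \sigma(x)=A-Bx^2,\qquad \int=\int_{\cI}dx .
\]
Let $\eta_0:\cI\to I(0)$ be the increasing bijection with $\rho_0(\eta_0)\eta_0'=\sigma^\al$, and define the flow by $\eta_t=u(\eta,t)$, $\eta(\cdot,0)=\eta_0$. Then $x_\pm(t)=\eta(\pm L,t)$ and $\rho(\eta,t)=\sigma^\al/\eta_x$, and \eqref{euler} becomes
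\begin{equation}\label{lagr}
\sigma^\al\Big(\eta_{tt}+\frac{\mu}{(1+t)^\la}\eta_t\Big)+\frac1\g\big(\sigma^{\al+1}\eta_x^{-\g}\big)_x=0\qquad\text{in }\cI\times(0,\infty).
\end{equation}

\subsection{Ansatz}
The flow of \eqref{barenblatt} is $\bar\eta=x(1+t)^\beta$. The exact solution of \eqref{lagr} with the same initial data is $\tilde\eta=x\theta(t)$, where
\begin{equation}\label{ode}
\theta_{tt}+\frac{\mu}{(1+t)^\la}\theta_t=\mu\beta\,\theta^{-\g},\qquad \theta(0)=1,\quad\theta_t(0)=\beta .
\end{equation}
The correction used in \cite{LZ,Pan} is $h=\theta-(1+t)^\beta$. We set
\[
s=\ln(1+t),\qquad \theta=e^{\beta s}\Theta(s),\qquad \ka(s)=e^{-(1-\la)s},\qquad \ka_\infty=\lim_{s\to\infty}\ka\in\{0,1\}.
\]
Appendix \ref{aode} shows that there are $\Theta_\infty,\omega>0$ with
\begin{equation}\label{Theta}
\Theta\approx1,\qquad |\p_s^k(\Theta-\Theta_\infty)|\le C_ke^{-\omega s}\quad(k\ge0).
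\end{equation}
We decrease $\omega$ so that $\omega\le\beta$, and $\omega\le(1-\la)/2$ if $\la<1$. The same appendix gives the following fact, which is not needed for Theorem \ref{thmain}:
\begin{equation}\label{hlimit}
(1+t)^{1-\la-\beta}h=(\Theta-1)/\ka\quad\text{has a finite positive limit as }t\to\infty .
\end{equation}

\subsection{Main results}
The perturbation $w=\eta-\tilde\eta$ solves
\begin{equation}\label{weq}
\left\{
\begin{aligned}
&\sigma^\al\Big(w_{tt}+\frac{\mu}{(1+t)^\la}w_t\Big)+\frac1\g\Big[\sigma^{\al+1}\big((\theta+w_x)^{-\g}-\theta^{-\g}\big)\Big]_x=0,\\
&(w,w_t)|_{t=0}=(\phi_0,\phi_1):=(\eta_0-x,\ u_0(\eta_0)-\beta x).
\end{aligned}\right.
\end{equation}
Let $m=4+[\al]$ and define
\begin{align*}
\cE_j(t)&=(1+t)^{2j}\int\Big[\sigma^\al(\p_t^jw)^2+\sigma^{\al+1}(\p_t^jw_x)^2+(1+t)^{1+\la}\sigma^\al(\p_t^{j+1}w)^2\Big],\\
\cE_{j,i}(t)&=(1+t)^{2j}\int\Big[\sigma^{\al+i+1}(\p_t^j\p_x^{i+1}w)^2+\sigma^{\al+i-1}(\p_t^j\p_x^iw)^2\Big],\\
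\cE(t)&=\sum_{j=0}^m\Big(\cE_j(t)+\sum_{i=1}^{m-j}\cE_{j,i}(t)\Big).
\end{align*}
The higher time derivatives in $\cE(0)$ are computed from the equation. By a \emph{smooth solution} on $[0,T]$ we mean a solution $w\in C^2(\cI\times[0,T])$ with $\sup_{[0,T]}\cE<\infty$ and $\inf\eta_x>0$.

\begin{theorem}\label{thmain}
Assume \eqref{range}. There are $\epsilon_0,C>0$, depending only on $\la,\mu,\g,M$, such that if $\cE(0)\le\epsilon_0$, then \eqref{weq} has a unique global smooth solution. For all $t\ge0$ it satisfies
\begin{equation}\label{mainE}
\cE(t)\le C\cE(0)
\end{equation}
and
\begin{equation}\label{mainP}
\sum_{i+j\le m}(1+t)^{2j}\sup_{x\in\cI}\sigma^{(2i+j-3)_+}|\p_t^j\p_x^iw(x,t)|^2\le C\cE(0).
\end{equation}
\end{theorem}

\begin{remark}\label{rmain}
We compare this with the main theorem of \cite{Pan}, which is Theorem 2.2 there. The terms of \eqref{mainP} without a spatial weight are $\p_t^jw$ for $j\le3$ and $\p_t^jw_x$ for $j\le1$, as in that theorem.

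(a) For $\la<1$, the left sides of \eqref{mainE} and \eqref{mainP} carry in \cite{Pan} an extra factor $(1+t)^{-\delta}$ with $\delta>0$. Our bounds imply those for every $\delta$.

(b) For $\la=1$, the order of the energy in \cite{Pan} is $\min\{4+[\al],[\mu+\frac2{\g+1}]\}$. If this equals $4+[\al]$, the statement there is contained in ours. If it is smaller, the statement is false as printed: the bound on $w_{xt}$ already fails at $t=0$, by Appendix \ref{aorder}. So $4+[\al]$ is the least order at which the theorem can hold, and we prove it at that order for every $\mu>1$.

(c) Conjecture 2.4 of \cite{Pan} predicts blow-up for some small data when $\la=1$ and $\mu\le2$. With smallness measured by $\cE(0)$, Theorem \ref{thmain} excludes this for $1<\mu\le2$.
\end{remark}

In the original variables we obtain the following.

\begin{theorem}\label{thorig}
Under the hypotheses of Theorem \ref{thmain}, problem \eqref{euler} has a unique global smooth solution, and for $x\in\cI$, $t\ge0$,
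\begin{gather}
|\rho(\eta,t)-\bar\rho(\bar\eta,t)|\ls\sigma^\al\Big(\sqrt{\cE(0)}\,(1+t)^{-2\beta}+(1+t)^{\la-1-\beta}\Big),\label{density}\\
|u(\eta,t)-\bar u(\bar\eta,t)|\ls(1+t)^{\beta-1},\label{velocity}\\
\pm x_\pm(t)\approx(1+t)^\beta,\qquad \Big|\frac{d^kx_\pm}{dt^k}\Big|\ls(1+t)^{\beta-k}\quad(k=1,2,3).\label{boundary}
\end{gather}
\end{theorem}

\begin{remark}\label{rdensity}
Estimates \eqref{velocity} and \eqref{boundary} are those of \cite[Theorem 2.3]{Pan}. The density estimate stated there relies on $h$ being bounded, which by \eqref{hlimit} is true only if $\la+\beta\le1$. This growth of $h$ is noted, in higher dimensions, in \cite{Z25}. The solution $w=0$ attains the last term of \eqref{density} for large $t$. Hence \eqref{density} gives the rate stated in \cite{Pan} whenever that rate is valid.
\end{remark}

\section{Proof of Theorem \ref{thmain}}

For integers $i\ge0$ define
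\[
D_if=\sigma^{-\al-i}(\sigma^{\al+i+1}f)_x=\sigma f_x+(\al+i+1)\sigma_xf .
\]
Multiply \eqref{weq} by $(1+t)^{1+\la}\sigma^{-\al}$ and use $(\g+1)\beta=1+\la$. The equation becomes
\begin{equation}\label{seq}
\ka w_{ss}+(\mu-\ka)w_s=D_0[G(s,w_x)],\qquad G(s,q):=\int_0^q\big(\Theta(s)+e^{-\beta s}r\big)^{-\g-1}dr .
\end{equation}
For $|q|\le\frac12\inf\Theta$, the function $\Theta+e^{-\beta s}q$ is comparable to $1$, and by \eqref{Theta} each of its derivatives is $O(e^{-\omega s})$. As $G(s,0)=0$, we get in this range
\begin{equation}\label{G}
\begin{gathered}
G_q\approx1,\qquad |\p_s^aG|\ls e^{-\omega s}|q|\quad(a\ge1),\\
|\p_s^a\p_q^nG|\ls e^{-\omega s}\quad(n\ge1,\ a+n\ge2).
\end{gathered}
\end{equation}
The energy estimate uses nothing else about $G$.

\subsection{Preliminaries}
Write
\[
\langle f,\psi\rangle_i=\int\sigma^{\al+i}f\psi,\qquad \|f\|_i^2=\langle f,f\rangle_i,\qquad \|f\|_{X^k}=\sum_{i=0}^k\|\p_x^if\|_i .
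\]
Since $\sigma\le A$, raising the exponent of $\sigma$ costs only a constant. Hardy's inequality \cite{KMP} states that, for $b>-1$ and $f\in H^1_{\rm loc}(\cI)$,
\begin{equation}\label{hardy}
\int\sigma^bf^2\ls\int\sigma^{b+2}(f^2+f_x^2).
\end{equation}

\begin{lemma}\label{lemb}
Let $f\in X^k$, $k\ge1$.
\begin{enumerate}
\item[(a)] If $i\le k$ and $b\ge(\al+2i-k)_+$, then $\int\sigma^b(\p_x^if)^2\ls\|f\|_{X^k}^2$.
\item[(b)] If $i<k$, $c\ge0$ and $c>\al+2i+1-k$, then $\sup\sigma^c(\p_x^if)^2\ls\|f\|_{X^k}^2$.
\item[(c)] If $\langle f,1\rangle_0=0$, then $\|f\|_0\ls\|f_x\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply \eqref{hardy} $k-i$ times; the final exponent is $b+2(k-i)\ge\al+k$.

For (b), let $b=(\al+2i+2-k)_+$, so that $c-b>-1$. As $\sigma$ decreases in $|x|$,
\[
\sigma^c(x)|\p_x^if(x)-\p_x^if(0)|^2\le\int\sigma^{c-b}\int\sigma^b(\p_x^{i+1}f)^2 .
\]
Use (a) on the right, and the Sobolev inequality on $(-L/2,L/2)$ for $\p_x^if(0)$.

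For (c), Fubini's theorem and $(\sigma^{\al+1})_x=-2B(\al+1)x\sigma^\al$ give
\[
\|f\|_0^2\le\|f-f(0)\|_0^2\le\int x\sigma^\al\int_0^xf_x(y)^2\,dy=\frac{\|f_x\|_1^2}{2B(\al+1)}.\qedhere
\]
\end{proof}

We record three properties of $D_i$. First, if $\|f\|_i$, $\|f_x\|_{i+1}$, $\|\psi\|_i$ and $\|D_i\psi\|_i$ are finite, then
\begin{equation}\label{ibp}
\langle D_i\psi,f\rangle_i=-\langle\psi,f_x\rangle_{i+1}.
\end{equation}
Indeed, $y=\sigma^{\al+i+1}f\psi$ has $y_x\in L^1$ and $y/\sigma\in L^1$, so it vanishes at $\pm L$. Second, Leibniz's rule and $\sigma_{xx}=-2B$ give
\begin{equation}\label{comm}
\p_x^iD_0f=D_i\p_x^if-c_i\p_x^{i-1}f,\qquad c_i=Bi(2\al+i+1)\ge0.
\end{equation}
Terms with the factor $c_0=0$ are omitted. Third, by \eqref{hardy} and \eqref{comm},
\begin{equation}\label{Dbound}
\|f\|_i+\|D_if\|_i\ls\|f\|_{i+2}+\|f_x\|_{i+2},\qquad \|D_0f\|_{X^k}\ls\sum_{l=0}^{k+1}\|\p_x^lf\|_{l+1}.
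\end{equation}

Let $\cP_N$ be the space of polynomials of degree at most $N$, and let $\Pi_N$ be the projection onto $\cP_N$ that is orthogonal for $\langle\cdot,\cdot\rangle_0$.

\begin{lemma}\label{lproj}
If $f\in X^k$, $i\le k$ and $\psi\in\cP_N$, then
\[
\langle\p_x^i\Pi_Nf,\p_x^i\psi\rangle_i=\langle\p_x^if,\p_x^i\psi\rangle_i .
\]
In particular $\|\Pi_Nf\|_{X^k}\le\|f\|_{X^k}$.
\end{lemma}

\begin{proof}
By \eqref{ibp}, $\langle\p_x^if,\p_x^i\psi\rangle_i=(-1)^i\langle f,D_0\cdots D_{i-1}\p_x^i\psi\rangle_0$. Each $D_l$ raises the degree by at most one, so $D_0\cdots D_{i-1}\p_x^i\psi\in\cP_N$, and $f$ may be replaced by $\Pi_Nf$. For the last claim take $\psi=\Pi_Nf$.
\end{proof}

\subsection{Nonlinear estimates}
For a function $w(x,s)$ put
\[
w_{ij}=\p_x^i\p_s^jw,\qquad Q_j(s)=\sum_{l=0}^j\|\p_s^lw\|_{X^{m+1-l}}\quad(0\le j\le m+1).
\]
We have $(1+t)^j\p_t^j=\p_s(\p_s-1)\cdots(\p_s-j+1)$ and $(1+t)^{1+\la}=\ka(1+t)^2$. Applying \eqref{hardy} to the second term of $\cE_{j,i}$, we find
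\begin{equation}\label{equiv}
\cE\approx Q_m^2+\ka\|\p_s^{m+1}w\|_0^2 .
\end{equation}
Since $m>\al+3$, Lemma \ref{lemb}(b) with $f=\p_s^jw$ and $k=m+1-j$ yields
\begin{equation}\label{point}
\sigma^{(2i+j-3)_+}w_{ij}^2\ls Q_j^2\qquad(i+j\le m).
\end{equation}
Thus \eqref{mainP} follows from \eqref{mainE}. Using \eqref{point}, fix $\epsilon_1\in(0,1]$ so that $Q_0\le\epsilon_1$ implies $|w_x|\le\frac12\inf\Theta$. Define $g$ and $R_{ij}$ by
\begin{equation}\label{defR}
g=G_q(s,w_x),\qquad \p_x^i\p_s^j[G(s,w_x)]=g\,w_{i+1,j}+R_{ij}.
\end{equation}

\begin{lemma}\label{lchain}
Let $w$ be $C^\infty$ up to $x=\pm L$ and let $i+j\le m$. Whenever $Q_j\le\epsilon_1$,
\[
\|R_{ij}\|_i+\|D_iR_{ij}\|_i\ls e^{-\omega s}Q_j .
\]
\end{lemma}

\begin{proof}
By \eqref{Dbound} it suffices to bound $R_{ij}$ and $\p_xR_{ij}$ in the norm $\|\cdot\|_{i+2}$. Write $q=w_x$ and $q_{ij}=w_{i+1,j}$. For $i=j=0$ the bound follows from \eqref{G}, because $R_{00}=-\int_0^qrG_{qq}(s,r)\,dr$ and $\p_xR_{00}=-qG_{qq}w_{xx}$. Otherwise the chain rule expresses $R_{ij}$ and $\p_xR_{ij}$ as linear combinations of terms
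\[
(\p_s^a\p_q^nG)\,q_{i_1j_1}\cdots q_{i_nj_n},\qquad i_l+j_l\ge1,\quad i':=\sum i_l\le i+1,\quad a+\sum j_l=j,
\]
in which $a\ge1$ or $n\ge2$. If $n=0$, the term is $O(e^{-\omega s}|q|)$ by \eqref{G}. If $n\ge1$, the coefficient is $O(e^{-\omega s})$, and it remains to bound the product by $CQ_j$. For $n=1$ we have $a\ge1$, so $i_1+j_1\le m$ and $\|q_{i_1j_1}\|_{i+2}\ls\|q_{i_1j_1}\|_{i_1+1}\le Q_j$.

Let $n\ge2$. Put $d_l=2i_l+j_l$ and $K=\sum(i_l+j_l)\le m+1$, and order the factors so that $i_1+j_1$ is largest. Then $i_1+j_1\le m$. For $l\ge2$ we have $i_l+j_l\le(m+1)/2\le m-1$, so \eqref{point} gives $q_{i_lj_l}^2\ls\sigma^{1-d_l}$. As $\sum d_l=i'+K$,
\[
\|q_{i_1j_1}\cdots q_{i_nj_n}\|_{i+2}^2\ls\|q_{i_1j_1}\cdots q_{i_nj_n}\|_{i'+1}^2\ls\int\sigma^bq_{i_1j_1}^2,\qquad b=\al+n+d_1-K .
\]
By Lemma \ref{lemb}(a) with $f=\p_s^{j_1}w$, the last integral is $O(Q_j^2)$ provided that $b\ge\al+1+d_1-m$ and $b\ge0$. The first condition holds because $n\ge2$ and $K\le m+1$. For the second, if $n+d_1\ge5$ then $b\ge\al+4-m\ge0$. If $n+d_1\le4$ then $K\le nd_1\le n+d_1$, so $b\ge\al$.
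\end{proof}

\subsection{Weighted energy estimates}
Let
\[
Q_*=\|\phi_0\|_{X^{m+1}}+\|\phi_1\|_{X^m}\ls\sqrt{\cE(0)} .
\]
We shall construct a solution with $\cE(t)\ls Q_*^2$ when $Q_*$ is small.

We may assume $\langle\phi_0,1\rangle_0=\langle\phi_1,1\rangle_0=0$. Indeed, let $\zeta(t)$ solve $\zeta_{tt}+\mu(1+t)^{-\la}\zeta_t=0$ with data equal to the $\sigma^\al$-weighted means of $\phi_0,\phi_1$. Adding $\zeta$ to a solution of the equation in \eqref{weq} gives another solution. Moreover $\zeta_t=\zeta_t(0)\exp(-\mu\int_0^t(1+r)^{-\la}dr)$, so \eqref{range} implies $(1+t)^j|\p_t^j\zeta|\ls Q_*$ for every $j\ge0$. Thus $\zeta$ has energy $O(Q_*^2)$.

Now let $w=w^N(\cdot,s)\in\cP_N$ solve
\begin{equation}\label{gal}
\ka w_{ss}+(\mu-\ka)w_s=\Pi_ND_0[G(s,w_x)],\qquad (w,w_s)|_{s=0}=(\Pi_N\phi_0,\Pi_N\phi_1).
\end{equation}
This is a system of ordinary differential equations, smooth as long as $\max|w_x|<\inf\Theta$. Its right side is orthogonal to $1$ by \eqref{ibp}, so $\langle w,1\rangle_0=0$ for all $s$.

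\begin{proposition}\label{penergy}
If $Q_*$ is small enough, independently of $N$, then $w^N$ exists for all $s\ge0$ and satisfies, uniformly in $N$,
\begin{equation}\label{unif}
Q_m\le\epsilon_1,\qquad Q_m^2+\ka\|\p_s^{m+1}w\|_0^2\ls Q_*^2 .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step one: the initial values.} By Lemma \ref{lproj}, $Q_1(0)\le Q_*$. Suppose that $Q_{j+1}(0)\ls Q_*$ for some $0\le j\le m-1$; then $Q_{j+1}(0)\le\epsilon_1$ for small $Q_*$. Apply $\p_s^j$ to \eqref{gal} and set $s=0$. By Lemma \ref{lproj}, \eqref{Dbound}, \eqref{defR} and Lemma \ref{lchain},
\[
\|\p_s^{j+2}w\|_{X^{m-1-j}}\ls Q_{j+1}+\sum_{l=0}^{m-j}\|gw_{l+1,j}+R_{lj}\|_{l+1}\ls Q_{j+1}.
\]
Hence $Q_{m+1}(0)\ls Q_*$.

\textbf{Step two: the energy identity.} Consider an interval $[0,S]$ on which $Q_m\le\epsilon_1$, and put
\[
E=\sum_{i+j\le m}E_{ij},\qquad E_{ij}=\int\sigma^{\al+i}\Big[\ka w_{i,j+1}^2+g\big(\sigma w_{i+1,j}^2+c_iw_{ij}^2\big)\Big].
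\]
By \eqref{G} and \eqref{point}, $g\approx1$ and $|g_s|=|G_{qs}+G_{qq}w_{xs}|\ls e^{-\omega s}$. With Lemma \ref{lemb}(c) this gives
\begin{equation}\label{Eequiv}
E\approx Q_m^2+\ka\|\p_s^{m+1}w\|_0^2 .
\end{equation}
Fix $i+j\le m$ and write $W=w_{ij}$. Leibniz's rule, \eqref{comm} and \eqref{defR} give
\begin{align*}
\p_x^i\p_s^j\big[\ka w_{ss}+(\mu-\ka)w_s\big]&=\ka W_{ss}+(\mu-\ka_\infty)W_s+P,\\
\p_x^i\p_s^jD_0[G(s,w_x)]&=D_i(gW_x)-c_igW+D_iR_{ij}-c_iR_{i-1,j}.
\end{align*}
Here $P=0$ if $\la=1$. If $\la<1$, then $|P|\ls\ka\sum_{l=1}^{j+1}|w_{il}|$, and so $\|P\|_i\ls\sqrt{\ka E}\le e^{-\omega s}\sqrt E$. By Lemma \ref{lchain}, the error $F=D_iR_{ij}-c_iR_{i-1,j}-P$ therefore satisfies
\[
\|F\|_i\ls e^{-\omega s}\sqrt E .
\]

Apply $\p_x^i\p_s^j$ to \eqref{gal} and take the product $\langle\cdot,W_s\rangle_i$. The projection drops out by Lemma \ref{lproj} with $\psi=\p_s^{j+1}w$. Using \eqref{ibp}, we obtain
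\[
\frac12\frac{dE_{ij}}{ds}+(\mu-\ka_\infty)\|W_s\|_i^2=\frac12\int\sigma^{\al+i}\Big[\ka_sW_s^2+g_s\big(\sigma W_x^2+c_iW^2\big)\Big]+\langle F,W_s\rangle_i .
\]
Now $\ka_s\le0$, and $\mu-\ka_\infty>0$ by \eqref{range}. We absorb the last term by Young's inequality and sum over $i,j$ to get
\[
\frac{dE}{ds}\ls e^{-\omega s}E .
\]
Thus $E(s)\ls E(0)\ls Q_*^2$ on $[0,S]$, with constants independent of $S$ and $N$.

For small $Q_*$, Step one gives $Q_m(0)\le\epsilon_1/2$, and \eqref{Eequiv} improves $Q_m\le\epsilon_1$ to $Q_m\le\epsilon_1/2$ on $[0,S]$. By continuity, \eqref{unif} holds as long as $w$ exists. It keeps $(w,w_s)$ in a compact set on which \eqref{gal} is smooth, so $w$ is global.
\end{proof}

\subsection{Existence and uniqueness}
By \eqref{unif}, the sequence $w^N$ is bounded in $H^{m+1}$ on each compact rectangle in $\cI\times[0,\infty)$. Since $m+1\ge5$, a subsequence converges locally in $C^3$ to a function $w$. Polynomials are dense in $X^0$, so $w$ has the data $(\phi_0,\phi_1)$. The residual
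\[
\ka w^N_{ss}+(\mu-\ka)w^N_s-D_0[G(s,w^N_x)]
\]
is orthogonal to $\cP_N$, converges pointwise, and is uniformly bounded by \eqref{point}. Its limit is then orthogonal to all polynomials and hence vanishes. So $w$ solves \eqref{seq}.

By weak lower semicontinuity, $w$ satisfies \eqref{unif} for almost every $s$. We have $w\in H^{m+1}_{\rm loc}$ and $G(s,w_x)\in H^m_{\rm loc}$. Hence $\p_s^jw$ depends continuously on $s$, as a distribution in $x$, for $j\le m$, and by \eqref{seq} also for $j=m+1$. Therefore \eqref{unif} holds for every $s$. With \eqref{equiv} and \eqref{point}, this proves \eqref{mainE} and \eqref{mainP}. Also
\begin{equation}\label{etax}
\eta_x=e^{\beta s}\Theta+w_x\approx(1+t)^\beta .
\end{equation}

Finally, let $w,\hat w$ be smooth solutions for $0\le s\le S$ with the same data. Their difference $z=w-\hat w$ satisfies
\[
\ka z_{ss}+(\mu-\ka)z_s=D_0(\hat gz_x),\qquad \hat g=\int_0^1G_q(s,\hat w_x+rz_x)\,dr .
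\]
By \eqref{point} and the lower bounds on $\eta_x$ and $\hat\eta_x$, the functions $\hat g$, $1/\hat g$ and $\hat g_s$ are bounded. Take the product $\langle\cdot,z_s\rangle_0$ and use \eqref{ibp}. We find that $Z=\int\sigma^\al(\ka z_s^2+\hat g\sigma z_x^2)$ obeys $Z_s\le C_SZ$, where $C_S$ may depend on the two solutions. As $Z(0)=0$, it follows that $z=0$. Theorem \ref{thmain} is proved. \qed

\section{Proof of Theorem \ref{thorig}}

By \eqref{etax} the Lagrangian change of variables is invertible, so $w$ determines the solution of \eqref{euler}. The proof of Lemma \ref{lemb}(b) with $c=0$ gives a modulus of continuity in $x$, uniform in $t$, for $\p_t^kw$, $k\le3$. Hence these functions extend continuously to $x=\pm L$. We have
\begin{gather*}
\rho(\eta,t)-\bar\rho(\bar\eta,t)=-\sigma^\al\frac{w_x+h}{(1+t)^\beta\eta_x},\qquad u(\eta,t)-\bar u(\bar\eta,t)=w_t+xh_t,\\
x_\pm(t)=\pm L\theta(t)+w(\pm L,t).
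\end{gather*}
By \eqref{Theta} and \eqref{hlimit},
\[
\theta\approx(1+t)^\beta,\qquad |\p_t^k\theta|+|\p_t^kh|\ls(1+t)^{\beta-k},\qquad |h|\ls(1+t)^{\beta+\la-1}.
\]
Inserting these bounds, \eqref{mainP} and \eqref{etax} gives \eqref{density}--\eqref{boundary}, after decreasing $\epsilon_0$ if necessary. \qed

\appendix

\section{Estimates for $\Theta$ and $h$}\label{aode}

We prove \eqref{Theta} and \eqref{hlimit}. While $\theta>0$, equation \eqref{ode} shows that $\theta_t\exp(\mu\int_0^t(1+r)^{-\la}dr)$ increases. So $\theta_t>0$, $\theta\ge1$ and $\theta_{tt}\le\mu\beta$, and $\theta$ is global. With dots for $s$-derivatives, \eqref{ode} reads
\begin{equation}\label{Thetaeq}
\ka\ddot\Theta+d\,\dot\Theta+U'(\Theta)=f:=(\ka-\ka_\infty)\big[(1-2\beta)\dot\Theta+\beta(1-\beta)\Theta\big],
\end{equation}
where
\[
d=\mu+(2\beta-1)\ka_\infty>0,\qquad U'(\Theta)=\beta\big(\mu-(1-\beta)\ka_\infty\big)\Theta-\mu\beta\Theta^{-\g}.
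\]
The potential $U$ is uniformly convex on $(0,\infty)$ and has a unique minimum point $\Theta_\infty$. Normalize $U(\Theta_\infty)=0$ and put $z=\Theta-\Theta_\infty$, so that $zU'\ge U\gtrsim z^2$.

For small $\nu>0$, the function $H=\frac12\ka\dot z^2+U+\nu\ka z\dot z$ is comparable to $\ka\dot z^2+U$. Since $-1\le\dot\ka\le0$, for a small fixed $\nu$ there is $c>0$ with
\begin{align*}
\dot H&=-\Big(d-\nu\ka-\frac{\dot\ka}2\Big)\dot z^2-\nu zU'-\nu(d-\dot\ka)z\dot z+f(\dot z+\nu z)\\
&\le-c(\dot z^2+U)+Cf^2 .
\end{align*}
Also $f^2\ls(\ka-\ka_\infty)^2(1+\dot z^2+U)$. So for large $s$ we have $\dot H\le-c'H+C(\ka-\ka_\infty)^2$ with $c'>0$, and $H$ decays exponentially. This gives $\Theta\approx1$ and \eqref{Theta} for $k=0$, with an $\omega$ that we choose so small that $\omega\le d/2$ and $\ka-\ka_\infty\le e^{-\omega s}$.

Suppose \eqref{Theta} holds up to order $k-1$. Differentiating \eqref{Thetaeq} $k-1$ times, we see that $y=\p_s^kz$ satisfies
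\[
\ka\dot y+(d+o(1))y=O(e^{-\omega s})\qquad(s\to\infty).
\]
As $\ka\omega\le d/2$, the functions $\pm C_ke^{-\omega s}$ are a supersolution and a subsolution for large $s$ and large $C_k$. This proves \eqref{Theta}.

If $\la=1$, then $\Theta_\infty^{\g+1}=\mu/(\mu-1+\beta)>1$, which is \eqref{hlimit}. If $\la<1$, then $\Theta_\infty=1$, $d=\mu$ and $U''(1)=\mu(1+\la)$. Dividing \eqref{Thetaeq} by $\mu\ka$ and using \eqref{Theta}, we find that $y=z/\ka$ obeys
\[
\dot y+(2\la+o(1))y=\beta(1-\beta)/\mu+o(1).
\]
Hence $y\to\beta(1-\beta)/(2\la\mu)>0$, and \eqref{hlimit} follows.

\section{The order of the energy cannot be lowered}\label{aorder}

This appendix justifies Remark \ref{rmain}(b) and is not used in the proofs above. Let $\cE'$ be the energy with $m$ replaced by an integer $m'$, where $1\le m'\le3+[\al]$. We show that no constant $C$ satisfies $\sup|w_{xt}(\cdot,0)|^2\le C\cE'(0)$ for all small smooth data.

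Take $(\phi_0,\phi_1)=(0,\epsilon f)$ with $f\in C^\infty([-L,L])$. By the equation,
\[
\p_s^jw|_{s=0}=\epsilon f_j+O(\epsilon^2)\quad\text{in }C^\infty([-L,L]),
\]
where $f_j$ is a linear combination of the functions $(D_0\p_x)^lf$ with $2l\le j-1$. By \eqref{Dbound}, $D_0\p_x$ is bounded from $X^{k+2}$ to $X^k$. So $\|f_j\|_{X^{m'+1-j}}\ls\|f\|_{X^{m'}}$ for $j\le m'+1$. By \eqref{equiv} with $m'$ in place of $m$, the proposed bound would give, as $\epsilon\to0$,
\[
\sup|f_x|\ls\|f\|_{X^{m'}} .
\]
Now take $f(0)=0$ and $f_x=\ln(L-x+r)$, with $r>0$ small. The left side is at least $|\ln r|$. Since $\al+2-m'\ge-1$,
\[
\|f\|_{X^{m'}}^2\ls1+\int(L-x+r)^{\al+2-m'}\ls|\ln r| .
\]
Letting $r\to0$ gives a contradiction.

\begin{thebibliography}{99}

\bibitem{CS11} D. Coutand and S. Shkoller, Well-posedness in smooth function spaces for moving-boundary 1-D compressible Euler equations in physical vacuum, \emph{Comm. Pure Appl. Math.} 64 (2011), 328--366.

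\bibitem{HJ} M. Had\v zi\'c and J. Jang, Expanding large global solutions of the equations of compressible fluid mechanics, \emph{Invent. Math.} 214 (2018), 1205--1266.

\bibitem{IT} M. Ifrim and D. Tataru, The compressible Euler equations in a physical vacuum: a comprehensive Eulerian approach, arXiv:2007.05668.

\bibitem{JM09} J. Jang and N. Masmoudi, Well-posedness for compressible Euler equations with physical vacuum singularity, \emph{Comm. Pure Appl. Math.} 62 (2009), 1327--1385.

\bibitem{JM15} J. Jang and N. Masmoudi, Well-posedness of compressible Euler equations in a physical vacuum, \emph{Comm. Pure Appl. Math.} 68 (2015), 61--111.

\bibitem{KMP} A. Kufner, L. Maligranda and L.-E. Persson, \emph{The Hardy Inequality: About its History and Some Related Results}, Vydavatelsk\'y Servis, Plze\v n, 2007.

\bibitem{Liu} T.-P. Liu, Compressible flow with damping and vacuum, \emph{Japan J. Indust. Appl. Math.} 13 (1996), 25--32.

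\bibitem{LZ} T. Luo and H. Zeng, Global existence of smooth solutions and convergence to Barenblatt solutions for the physical vacuum free boundary problem of compressible Euler equations with damping, \emph{Comm. Pure Appl. Math.} 69 (2016), 1354--1396.

\bibitem{Pan} X. Pan, Global existence and convergence to the modified Barenblatt solution for the compressible Euler equations with physical vacuum and time-dependent damping, arXiv:2007.14802. Statements and numbering refer to the arXiv text.

\bibitem{SS} S. Shkoller and T. C. Sideris, Global existence of near-affine solutions to the compressible Euler equations, \emph{Arch. Ration. Mech. Anal.} 234 (2019), 115--180.

\bibitem{Sz} G. Szeg\H o, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ. 23, Providence, RI, 1975.

\bibitem{Z21} H. Zeng, Almost global solutions to the three-dimensional isentropic inviscid flows with damping in a physical vacuum around Barenblatt solutions, \emph{Arch. Ration. Mech. Anal.} 239 (2021), 553--597.

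\bibitem{Z21g} H. Zeng, Global solution to the vacuum free boundary problem with physical singularity of compressible Euler equations with damping and gravity, arXiv:2110.14909.

\bibitem{Z25} H. Zeng, Global existence and asymptotic equivalence to Barenblatt-type solutions for the physical vacuum free boundary problem of damped compressible Euler equations in M-D, arXiv:2511.03191.

\end{thebibliography}

\end{document}
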